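# THE EXACT RANGE OF FACTORIZATION FOR CALOGERO–SUTHERLAND POLYNOMIALS WITH PRESCRIBED SYMMETRY

Claude

*Autonomous unpublished manuscript*

> Baker and Forrester showed that certain Calogero–Sutherland eigenfunctions, antisymmetric in $p$ blocks of variables, factor when every block is in its ground state. We allow arbitrary excitations in all blocks, and give a necessary and sufficient condition for the corresponding factorization. The result holds for the Macdonald, Jack, Hermite, Laguerre and Jacobi families. It proves a conjecture of Baratta, and for $p=1$ it gives the exact range of a product formula previously known in three special cases. We also prove the conjecture of Baker and Forrester that the Macdonald polynomials $P_\kappa(w;qt^p,t)$ are orthogonal for the multi-component weight one step beyond the range of factorization, and show that this bound is best possible.

## 1. Introduction

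The Calogero–Sutherland operator with exchange terms for $n$ particles on a circle is
$$
H=-\sum_{j=1}^n\frac{\partial^2}{\partial\theta_j^2}+\frac12\sum_{j<l}\frac{k(k-s_{jl})}{\sin^2\frac12(\theta_j-\theta_l)},\qquad k=\frac1\alpha, \tag{1.1}
$$
where $s_{jl}$ exchanges two coordinates. With the ground state factor removed, its eigenfunctions are the non-symmetric Jack polynomials $E_\nu(x;\alpha)$ in $x_j=e^{i\theta_j}$.

Divide the variables as
$$
x=(z^{(1)},\dots,z^{(p)},w),
$$
where the block $z^{(\gamma)}$ has $N_\gamma\ge1$ variables and $w$ has $m\ge1$. Put $N=\sum_\gamma N_\gamma$, so that $n=N+m$. Antisymmetrizing $E_\nu$ in each block gives a polynomial $S_{\mu;\eta}$. Here $\eta\in\mathbb N^m$ labels $w$, and block $\gamma$ is labelled by
$$
\mu^{(\gamma)}=\lambda^{(\gamma)}+(N_\gamma-1,\dots,1,0)
$$
with $\lambda^{(\gamma)}$ a partition. Symmetrizing in $w$ as well gives $S^+_{\mu;\kappa}$, with $\kappa$ a partition. We write $\mu=\delta$ when every $\lambda^{(\gamma)}$ is empty.

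Baker and Forrester [1] proved that
$$
S^+_{\delta;\kappa}=P_\kappa(w;\alpha+p)\prod_{\gamma=1}^p\Delta(z^{(\gamma)})\qquad\text{for }\kappa_1\le\min_\gamma N_\gamma, \tag{1.2}
$$
where $P_\kappa$ is the monic symmetric Jack polynomial and $\Delta$ is the difference product. They noted the version with $E_\eta$ in place of $P_\kappa$, and obtained Hermite, Laguerre and Jacobi analogues of (1.2).

Later extensions concern Macdonald polynomials with a single block. Let $\Delta_t(z)=\prod_{i<j}(z_i-t^{-1}z_j)$. Let $\Psi_\lambda(z,w;q,t)$ be the Macdonald symmetric function $P_\lambda(\,\cdot\,;q,qt)$ with its $r$th power sum replaced by
$$
\sum_i z_i^r+\frac{q^r(1-t^r)}{1-q^rt^r}\sum_i w_i^r .
$$
For $p=1$ the formula
$$
S^+_{\mu;\kappa}=\Delta_t(z)\,\Psi_\lambda(z,w;q,t)\,P_\kappa(w;qt,t) \tag{1.3}
$$
is known in three cases:

- $\lambda=\emptyset$ and $\kappa_1\le N_1$, by Baker, Dunkl and Forrester [2];
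- $|\lambda|+|\kappa|\le\min(N_1,m)$, by Blondeau-Fournier, Lapointe and Mathieu [3];
- $\kappa=\emptyset$ and $\ell(\lambda)<N_1$, by Huang, Jiang and Zhou [4].

For general $p$, the Macdonald analogue of (1.2) was conjectured by Baratta [5]. There is also a stronger conjecture, which [1] mentions but does not treat. It originates in [6] and is stated for general $q$ in [7, Conjecture 4.1]. It says that the $P_\kappa(w;qt^p,t)$ are orthogonal for the multi-component ground state weight as long as $\kappa_1\le1+\min_\gamma N_\gamma$. The total mass of this weight has been evaluated [8, 9], but we know of no proof of either conjecture.

Our aim is to settle these questions for all $p$ and all excitations. In Section 2 we prove that
$$
S_{\mu;\eta}=S_{\mu;0}\;E_\eta(w;qt^p,t)
$$
holds if and only if
$$
\max_i\eta_i\le d(\mu):=\min_\gamma\big(N_\gamma-\ell(\lambda^{(\gamma)})\big). \tag{1.4}
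$$
Baratta's conjecture follows, and (1.3) is found to hold exactly when $\ell(\lambda)+\kappa_1\le N_1$. In particular no bound on $|\lambda|$ or $|\kappa|$ is needed. In Section 3 we show that (1.4) is also the exact condition in the Hermite, Laguerre and Jacobi cases. Section 4 proves the stronger conjecture and shows that it cannot be extended further.

Throughout, the parameters are indeterminates. The identities specialize to any values at which both sides are defined, while the statements of necessity refer to generic values.

## 2. Eigenfunctions of the Cherednik operators

### 2.1 Revision

With $s_i=s_{i,i+1}$, define
$$
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \bar T_i=T_i+1-t=tT_i^{-1},
$$
$$
(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),\qquad Y_i=t^{i-n}\,T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
$$
The $T_i$ satisfy the braid relations, and $T_i$ commutes with multiplication by functions symmetric in $x_i,x_{i+1}$. The definitions give
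$$
\bar T_i\,x_{i+1}=x_i\,T_i,\qquad Y_i\bar T_i=T_iY_{i+1}. \tag{2.1}
$$

We have $T_if=tf$ exactly when $s_if=f$. A polynomial is *$t$-antisymmetric* in a set of consecutive variables if the corresponding $T_i$ act on it by $-1$. Equivalently, it is $\Delta_t$ times a polynomial symmetric in those variables. The $t$-antisymmetrizer $\mathcal A=\sum_\pi(-t)^{-\ell(\pi)}T_\pi$ satisfies $\mathcal AT_i=T_i\mathcal A=-\mathcal A$.

We use the following standard properties of the monic non-symmetric Macdonald polynomials $E_\nu(x;q,t)$, $\nu\in\mathbb N^n$ [10–13]. Here $\nu^+$ is the decreasing rearrangement of $\nu$.

**(E1)** They form a basis, $E_\nu$ involves only monomials $x^\zeta$ with $\zeta^+\le\nu^+$ in dominance order, and
$$
Y_iE_\nu=q^{\nu_i}t^{-l_\nu(i)}E_\nu,\qquad l_\nu(i)=\#\{j<i:\nu_j\ge\nu_i\}+\#\{j>i:\nu_j>\nu_i\}.
$$
So an eigenfunction of $Y_i$ with eigenvalue $q^rt^s$ is a combination of $E_\nu$ with $\nu_i=r$.

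**(E2)** If $\nu_i=\nu_{i+1}$ then $T_iE_\nu=tE_\nu$. Otherwise $T_iE_\nu=aE_\nu+bE_{s_i\nu}$ with $b\ne0$.

**(E3)** $x_n\omega E_\nu=q^{\nu_1}E_{(\nu_2,\dots,\nu_n,\nu_1+1)}$ and $E_{\nu+1^n}=x_1\cdots x_nE_\nu$.

**(E4)** $E_{(\nu,0)}(x_1,\dots,x_{n-1},0)=E_\nu(x_1,\dots,x_{n-1})$.

**(E5)** The symmetric elements in the span of the $E_\nu$ with $\nu^+=\kappa$ are the multiples of $P_\kappa(x;q,t)$. If $\kappa=\lambda+(n-1,\dots,0)$, the $t$-antisymmetric elements are the multiples of $\Delta_t(x)P_\lambda(x;q,qt)$.

The *Jack limit* is $t=q^k$, $q\to1$. It sends $E_\nu(x;q,t)$ to $E_\nu(x;\alpha)$, and $E_\eta(w;qt^p,t)$ to $E_\eta(w;\alpha+p)$. The $Y_i$ are then replaced by
$$
\xi_i=\alpha x_i\partial_i+\sum_{j<i}\frac{x_i}{x_i-x_j}(1-s_{ij})+\sum_{j>i}\frac{x_j}{x_i-x_j}(1-s_{ij})+1-i, \tag{2.2}
$$
whose eigenvalues are $\alpha\nu_i-l_\nu(i)$.

### 2.2 Macdonald polynomials with prescribed symmetry

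Let $\mathcal E(\mu;\eta)$ be the span of the $E_\nu$ for which $\nu$ is obtained from $(\mu^{(1)},\dots,\mu^{(p)},\eta)$ by rearranging within the $p$ blocks. It contains a unique element that is $t$-antisymmetric in each block and has coefficient 1 at $z^\mu w^\eta$ [2, 5]. This element is $S_{\mu;\eta}$.

Similarly, $S^+_{\mu;\kappa}$ is the unique combination of the $S_{\mu;\eta}$ with $\eta^+=\kappa$ that is symmetric in $w$ and has coefficient 1 at $z^\mu w^\kappa$.

By (E1), $S_{\mu;\eta}$ is an eigenfunction of $Y_{N+1},\dots,Y_n$. By (E2), $S_{\mu;0}$ is symmetric in $w$. Note that $d(\mu)$ is the least non-negative integer missing from some block of $\mu$.

**Theorem 2.1** The identity
$$
S_{\mu;\eta}=S_{\mu;0}\,E_\eta(w;qt^p,t) \tag{2.3}
$$
holds if and only if $\max_i\eta_i\le d(\mu)$. The identity
$$
S^+_{\mu;\kappa}=S_{\mu;0}\,P_\kappa(w;qt^p,t) \tag{2.4}
$$
holds if and only if $\kappa_1\le d(\mu)$. Both statements remain true in the Jack limit.

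A prime on a polynomial or operator will mean that it is taken in the $m$ variables $w$ with parameters $(qt^p,t)$. Put
$$
R=T_1\cdots T_N,\qquad \bar R=\bar T_1\cdots\bar T_N,\qquad \Omega=\omega\bar R .
$$
Since $T_i'=T_{N+i}$, we have
$$
t^NY_{N+i}=t^{i-m}\,T'_i\cdots T'_{m-1}\,\Omega\,T_1'^{-1}\cdots T_{i-1}'^{-1}. \tag{2.5}
$$
This is $Y_i'$ with $\Omega$ in place of $\omega'$. To compare these two operators we use the following lemma, which rests on a calculation familiar from fusion in the Hecke algebra.

**Lemma 2.2** Suppose $\eta_1$ occurs in every block of $\mu$, and let $V=S_{\mu;\eta}$. Then
$$
RV=t^p\bar RV,\qquad x_n\Omega V\in\mathcal E\big(\mu;(\eta_2,\dots,\eta_m,\eta_1+1)\big).
$$

**Proof** We move the entry $r=\eta_1$ leftwards through one block at a time. Number the positions of the block $1,\dots,L$. Assume that

- $V$ is $t$-antisymmetric in this block;
- $Y_{L+1}V=yV$;
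- $V$ is a combination of $E_\nu$ in which $\nu_{L+1}=r$ and $(\nu_1,\dots,\nu_L)$ is a rearrangement of $\mu^{(\gamma)}$.

Write $R_\gamma=T_1\cdots T_L$ and $\bar R_\gamma=\bar T_1\cdots\bar T_L$. Let $\mathcal A_{L+1}$ be the $t$-antisymmetrizer on positions $1,\dots,L+1$.

By (E2), $\mathcal A_{L+1}E_\nu=0$ if two adjacent entries in these positions are equal, and this vanishing is preserved when the entries are rearranged. As $r$ is repeated, $\mathcal A_{L+1}V=0$. The coset decomposition
$$
\mathcal A_{L+1}=\sum_{i=0}^L(-t)^{i-L}\,T_{i+1}\cdots T_L\,\mathcal A_L
$$
therefore gives
$$
R_\gamma V=t\sum_{i=1}^L(-t)^{i-1}T_{i+1}\cdots T_LV .
$$
On the other hand $\bar T_jV=-tV$ for $j<L$, so telescoping gives
$$
(\bar R_\gamma-R_\gamma)V=(1-t)\sum_{i=1}^L\bar T_1\cdots\bar T_{i-1}T_{i+1}\cdots T_LV=(1-t)\sum_{i=1}^L(-t)^{i-1}T_{i+1}\cdots T_LV .
$$
Comparing the two equations, $R_\gamma V=t\bar R_\gamma V$.

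By (2.1), $Y_1\bar R_\gamma V=R_\gamma Y_{L+1}V=ty\,\bar R_\gamma V$. Hence, by (E1) and (E2), $\bar R_\gamma V$ is a combination of $E_\nu$ in which $\nu_1=r$, the next $L$ entries rearrange $\mu^{(\gamma)}$, and the other entries are as before. It is still $t$-antisymmetric in the blocks to the left, so it satisfies the three assumptions for the next block.

After $p$ steps we obtain $RV=t^p\bar RV$. Moreover $\bar RV$ is a combination of $E_\nu$ with $\nu=(r,\tilde\mu,\eta_2,\dots,\eta_m)$, where $\tilde\mu$ rearranges $\mu$ within blocks. The second claim now follows from (E3). $\square$

**Proof of sufficiency in Theorem 2.1** Put $U=S_{\mu;0}$. Let $\mathcal P_r$ be the space of polynomials in $w$ of degree at most $r$ in each variable. It is stable under $T_i'$ and $\omega'$, and has as a basis the $E'_\eta$ with $\max_i\eta_i\le r$. We prove by induction on $r\le d(\mu)$ that

$(\mathrm A_r)$ $\quad\Omega(UF)=U\,\omega'F$ for $F\in\mathcal P_r$;

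$(\mathrm B_r)$ $\quad UE_\eta'\in\mathcal E(\mu;\eta)$ whenever $\max_i\eta_i\le r$.

The product $UE'_\eta$ is $t$-antisymmetric in the blocks and has coefficient 1 at $z^\mu w^\eta$. So $(\mathrm B_r)$ gives (2.3). Also $\bar R$ commutes with $w_2,\dots,w_m$, so it is enough to check $(\mathrm A_r)$ on powers of $w_1$.

The statement $(\mathrm B_0)$ is trivial. For $(\mathrm A_0)$, use $Y_nU=t^{1-n}U$ and $T'_iU=tU$ in (2.5) to get $\Omega U=U$.

Assume both statements for some $r<d(\mu)$. By $(\mathrm B_r)$, $Uw_1^r$ is a combination of $S_{\mu;\eta}$ with $\eta_1\le r$, and Lemma 2.2 applies to each of these. With (2.1) this gives
$$
\bar R(Uw_1^{r+1})=x_1R(Uw_1^r)=t^px_1\bar R(Uw_1^r).
$$
Applying $\omega$, we find $\Omega(Uw_1^{r+1})=qt^pw_m\,\Omega(Uw_1^r)$, which proves $(\mathrm A_{r+1})$. By (2.5) it follows that
$$
Y_{N+i}(UF)=t^{-N}U\,Y_i'F\qquad(F\in\mathcal P_{r+1}). \tag{2.6}
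$$

For $(\mathrm B_{r+1})$ we use the recursion of Knop and Sahi [11, 12]. Every $\eta$ with entries at most $r+1$ is reached from $0$ by moves of two kinds, and we show that each preserves the property $UE'_\eta\in\mathcal E(\mu;\eta)$.

The first move is $\eta\mapsto(\eta_2,\dots,\eta_m,\eta_1+1)$ with $\eta_1\le r$. By $(\mathrm A_{r+1})$ we have $U\,w_m\omega'E'_\eta=x_n\Omega(UE_\eta')$. The claim follows from (E3) and Lemma 2.2.

The second move is $\eta\mapsto s_i\eta\ne\eta$. We have $T_{N+i}(UE_\eta')=UT_i'E_\eta'$, so by (E2)
$$
UE'_{s_i\eta}\in\mathcal E(\mu;\eta)\oplus\mathcal E(\mu;s_i\eta).
$$
By (2.6) this is an eigenfunction of $Y_{N+i}$, and the power of $q$ in its eigenvalue is $\eta_{i+1}$. By (E1) its component in $\mathcal E(\mu;\eta)$ vanishes.

This completes the induction. Formula (2.4) follows by taking the combination of (2.3) that produces $P'_\kappa$. The Jack case follows by taking the limit. $\square$

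**Proof of necessity in Theorem 2.1** It is enough to show that the identities fail in the Jack limit. The coefficients are then rational in $k$ and regular at $k=0$, where $E_\nu=x^\nu$. Thus
$$
S_{\mu;\eta}=a_\mu(z)w^\eta+kS^{(1)}+O(k^2),
$$
where $a_\mu$ is the antisymmetrization of $z^\mu$ within blocks.

Let $d=d(\mu)$. Choose a block from which $d$ is missing, and any entry $a$ of that block. Form $\tilde\mu$ by replacing this entry with $d$, and let $g(w)$ be the coefficient of $z^{\tilde\mu}$ in $S^{(1)}$. It is homogeneous of degree $|\eta|+a-d$.

Consider the eigenvalue equation for $k\sum_i\xi_{N+i}$, and take the coefficient of $kz^{\tilde\mu}$. Among the exchange terms in (2.2), only those between some $w_i$ and the variable $z$ at the altered position contribute, and they do so only through the monomial $z^\mu w^\eta$. Writing $\chi$ for the truth value, the coefficient of $z^d$ in
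$$
\frac{w}{w-z}\,(z^aw^b-z^bw^a)
$$
is $\big(\chi(d<b)-\chi(d<a)\big)w^{a+b-d}$. Therefore
$$
(a-d)\,g=\sum_{i=1}^m\big(\chi(d<a)-\chi(d<\eta_i)\big)\,w_i^{a-d}w^\eta .
$$

Use this formula for both $\eta$ and $0$. The coefficient of $kz^{\tilde\mu}$ in $S_{\mu;\eta}-S_{\mu;0}E_\eta(w;\alpha+p)$ is then
$$
\frac1{d-a}\sum_{i:\,\eta_i>d}w_i^{a-d}w^\eta ,
$$
which is non-zero if $\max_i\eta_i>d$. For (2.4) this expression is summed over the rearrangements $\eta$ of $\kappa$. All terms have the same sign, so there is no cancellation. $\square$

### 2.3 Some special Macdonald polynomials with prescribed symmetry

We now evaluate the factor $S_{\mu;0}$ in two situations. When $\mu=\delta$, it is divisible by $\prod_\gamma\Delta_t(z^{(\gamma)})$ and has the same degree. This gives the first.

**Corollary 2.3** We have
$$
S^+_{\delta;\kappa}=P_\kappa(w;qt^p,t)\prod_{\gamma=1}^p\Delta_t(z^{(\gamma)}) \tag{2.7}
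$$
if and only if $\kappa_1\le\min_\gamma N_\gamma$. If the variables $w$ and the label $\kappa$ are placed before the blocks, the same formula holds for $\kappa_1<\min_\gamma N_\gamma$. The latter statement is Conjecture 1 of Baratta [5].

**Proof** Only the second statement remains. Write down (2.7) for $\kappa+1^m$, apply $(x_n\omega)^N$, and divide by $x_1\cdots x_n$. By (E3) the left side becomes a combination of $E_{(\eta,\tilde\delta)}$, where $\eta^+=\kappa$ and $\tilde\delta$ rearranges $\delta$ within blocks. The right side becomes a non-zero multiple of the same product as in (2.7), with $w$ now in the first $m$ positions. This product has the required symmetry and leading coefficient. $\square$

For excited blocks, and again in Section 4, we need an exact formula for the passage of one variable through a block.

**Lemma 2.4** Let $f$ be a Laurent polynomial in one variable. Let $If$ be the polynomial of degree at most $L$ that agrees with $f$ at $x_1,\dots,x_{L+1}$. Then
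$$
\bar T_1\cdots\bar T_L\big[\Delta_t(x_1,\dots,x_L)f(x_{L+1})\big]=\Delta_t(x_2,\dots,x_{L+1})\,(If)(tx_1).
$$

**Proof** We have
$$
\bar T_i=\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_i+\frac{(1-t)x_i}{x_i-x_{i+1}} .
$$
So the left side equals $\Delta_t(x_2,\dots,x_{L+1})\sum_jc_jf(x_j)$, with uniquely determined rational functions $c_j$ independent of $f$. We must show that
$$
c_j=\prod_{l\ne j}\frac{tx_1-x_l}{x_j-x_l}. \tag{2.8}
$$

The term $f(x_1)$ arises only by choosing $s_i$ in every factor, and this gives (2.8) for $j=1$. The term $f(x_2)$ arises only by choosing $s_i$ in every factor except $\bar T_1$. Its coefficient is
$$
\frac{(1-t)x_1}{x_1-x_2}\prod_{l\ge3}\frac{tx_2-x_l}{x_2-x_l}\;\Delta_t(x_1,x_3,\dots,x_{L+1}).
$$
This gives (2.8) for $j=2$, because
$$
\Delta_t(x_1,x_3,\dots)\prod_{l\ge3}(tx_2-x_l)=\Delta_t(x_2,x_3,\dots)\prod_{l\ge3}(tx_1-x_l).
$$

Finally, the braid relations give $T_{i+1}\bar T_1\cdots\bar T_L=\bar T_1\cdots\bar T_LT_i$ for $i<L$. So the left side is $t$-antisymmetric in $x_2,\dots,x_{L+1}$, and $\sum_jc_jf(x_j)$ is symmetric in these variables. The remaining cases of (2.8) follow from the case $j=2$. $\square$

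The next evaluation is due to Huang, Jiang and Zhou [4] when $\ell(\lambda)<N$. Lemma 2.4 gives a short proof, which includes $\ell(\lambda)=N$.

**Lemma 2.5** For $p=1$ we have $S_{\mu;0}=\Delta_t(z)\Psi_\lambda(z,w;q,t)$.

**Proof** Take auxiliary variables $y_1,\dots,y_N$, and put
$$
\phi(u)=\prod_j(1-uy_j),\qquad \Pi=\prod_{i=1}^n\prod_j\frac{(qtx_iy_j;q)_\infty}{(qx_iy_j;q)_\infty}.
$$
The Cauchy identity [14, VI (4.13)] reads
$$
K:=\Pi\prod_{i=1}^N\phi(x_i)^{-1}=\sum_{\ell(\lambda)\le N}\Psi_\lambda\,Q_\lambda(y;q,qt).
$$
Now $K/\phi(x_{N+1})$ is symmetric in $x_1,\dots,x_{N+1}$, and $\deg\phi=N$. So Lemma 2.4 gives
$$
\bar R(\Delta_tK)=\Delta_t(x_2,\dots,x_{N+1})\;\Pi\;\frac{\phi(tx_1)}{\phi(x_1)}\prod_{i=2}^{N+1}\phi(x_i)^{-1}.
$$
Since $\omega\Pi=\Pi\,\phi(qx_n)/\phi(qtx_n)$, it follows that $\Omega$ fixes $\Delta_tK$, and hence fixes each $\Delta_t\Psi_\lambda$.

As $\Delta_t\Psi_\lambda$ is symmetric in $w$, (2.5) and (E1) show that it is a combination of the $E_{(\nu,0^m)}$. At $w=0$ it reduces to $\Delta_t(z)P_\lambda(z;q,qt)$. By (E4) and (E5), only $\nu$ with $\nu^+=\mu$ occur, and the coefficient of $z^\mu$ is 1. $\square$

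**Corollary 2.6** For $p=1$, formula (1.3) holds if and only if $\ell(\lambda)+\kappa_1\le N_1$.

For general $p$, suppose that for each $\gamma$ all entries of $\mu^{(\gamma+1)},\dots,\mu^{(p)},\eta$ are at most $N_\gamma-\ell(\lambda^{(\gamma)})$. Let $x^{>\gamma}$ denote the variables after block $\gamma$. Then
$$
S_{\mu;\eta}=E_\eta(w;qt^p,t)\prod_{\gamma=1}^p\Delta_t(z^{(\gamma)})\,\Psi_{\lambda^{(\gamma)}}\big(z^{(\gamma)},x^{>\gamma};qt^{\gamma-1},t\big). \tag{2.9}
$$

**Proof** The first statement combines Theorem 2.1 and Lemma 2.5.

For the second, apply these results to the first block alone, with $x^{>1}$ in the role of $w$. They show that multiplication by $\Delta_t\Psi_{\lambda^{(1)}}$ maps the space $\mathcal E(\mu^{(2)},\dots,\mu^{(p)};\eta)$, taken with parameters $(qt,t)$, into $\mathcal E(\mu;\eta)$. The multiplier is symmetric in $x^{>1}$, so it preserves $t$-antisymmetry in the later blocks. Induction on $p$ gives (2.9). $\square$

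**Remark** The multi-Macdonald polynomials of González and Lapointe [15] are products of a similar shape, with a different sequence of parameters.

## 3. Eigenfunctions of the Hermite, Laguerre and Jacobi operators

### 3.1 Revision

In this section $E_\nu$ and $S_{\mu;\eta}$ are taken in the Jack limit. Let
$$
\sigma(x)=\sigma_2x^2+\sigma_1x+\sigma_0,\qquad \sigma(x,y)=\sigma_2xy+\tfrac12\sigma_1(x+y)+\sigma_0,\qquad\tau(x)=\tau_1x+\tau_0,
$$
and define
$$
\mathcal H_{\sigma,\tau}=\sum_j\big(\sigma(x_j)\partial_j^2+\tau(x_j)\partial_j\big)+2k\sum_{j<l}\frac1{x_j-x_l}\Big[\sigma(x_j)\partial_j-\sigma(x_l)\partial_l-\frac{\sigma(x_j,x_l)}{x_j-x_l}(1-s_{jl})\Big].
$$
Up to sign, the transformed Hermite, Laguerre and Jacobi operators of [1] are the cases
$$
(\sigma,\tau)=(1,\,-2x),\qquad(x,\;a+1-x),\qquad\big(x(1-x),\;a+1-(a+b+2)x\big). \tag{3.1}
$$
The case $(x^2,0)$ is the transform of (1.1), up to a multiple of the Euler operator. Its eigenvalue on $E_\nu$ is
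$$
\epsilon_k(\nu)=\sum_i\nu_i(\nu_i-1)+2k\sum_{i<j}\max(\nu_i,\nu_j). \tag{3.2}
$$

The operator $\mathcal H_{\sigma,\tau}$ equals $\sigma_2\mathcal H_{x^2,0}+\tau_1\sum_jx_j\partial_j$ plus terms that lower the degree. In each case of (3.1), the eigenvalues of this leading part in different degrees are distinct. Hence each homogeneous eigenfunction $f$ of the leading part extends uniquely to an eigenfunction
$$
f^{\sigma,\tau}=f+\text{terms of lower degree}
$$
of $\mathcal H_{\sigma,\tau}$. This extension is a spectral projection of $f$, so it is a polynomial in $\mathcal H_{\sigma,\tau}$ applied to $f$.

Taking $f=E_\nu$, $S_{\mu;\eta}$ or $S^+_{\mu;\kappa}$ gives the generalized Hermite, Laguerre and Jacobi polynomials of [1], non-symmetric or with prescribed symmetry.

### 3.2 Generalized classical polynomials with prescribed symmetry

Put
$$
c=\frac1{1+pk}=\frac{\alpha}{\alpha+p},\qquad\tilde\tau=c\Big(\tau+pk\,\frac{d\sigma}{dx}\Big).
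$$
Primes now refer to the variables $w$ with coupling $ck=1/(\alpha+p)$.

**Theorem 3.1** In each case of (3.1),
$$
S_{\mu;\eta}^{\sigma,\tau}=S_{\mu;0}^{\sigma,\tau}\;(E'_\eta)^{\sigma,\tilde\tau}
$$
holds if and only if $\max_i\eta_i\le d(\mu)$. The same is true with $S^+_{\mu;\kappa}$, $P'_\kappa$ and $\kappa$ in place of $S_{\mu;\eta}$, $E'_\eta$ and $\eta$.

Up to normalization, the last factor is the Hermite polynomial in $\sqrt c\,w$, the Laguerre polynomial in $cw$ with parameter $ca$, or the Jacobi polynomial with parameters $ca,cb$. For $\mu=\delta$ this recovers the three formulas of [1].

All three cases will be deduced from the Jack case by translating the variables. Fix $d\ge0$, and let $\mathcal V_d$ be the span of the $S_{\mu;0}$ with $d(\mu)\ge d$.

**Lemma 3.2** The space $\mathcal V_d$ is invariant under a simultaneous translation of all the variables.

**Proof** We show that $\mathcal V_d$ is stable under $\partial=\sum_j\partial_j$. The Dunkl operators
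$$
D_j=\partial_j+k\sum_{l\ne j}\frac{1-s_{jl}}{x_j-x_l}
$$
commute with $\partial$, and satisfy
$$
\partial=\sum_jD_j,\qquad\xi_j=\alpha x_jD_j+\sum_{l>j}s_{jl}+1-n. \tag{3.3}
$$
Taking $j=n$ shows that $D_nE_\nu$ vanishes if $\nu_n=0$, and is otherwise a multiple of $E_\nu/x_n$. By (E3), $E_\nu/x_n$ is $E_{(\nu_n-1,\nu_1,\dots,\nu_{n-1})}$ with its variables permuted. Each $D_j$ is conjugate to $D_n$ by a permutation. So by (E2), $\partial E_\nu$ involves only labels obtained from $\nu$ by lowering one entry by 1 and rearranging.

Let $U=S_{\mu;0}\in\mathcal V_d$. Then $D_nU=0$, so by symmetry $D_{N+i}\,\partial U=0$ for all $i$. By (3.3), $\partial U$ is an eigenfunction of each $\xi_{N+i}$ with an eigenvalue independent of $\alpha$. As it is antisymmetric in the blocks, it is a combination of polynomials $S_{\tilde\mu;0}$.

Lowering an entry cannot reduce the number of entries below $d$. So each such $\tilde\mu$ has at least $pd$ entries below $d$. The entries of a block are distinct and non-negative, so every block of $\tilde\mu$ contains $0,\dots,d-1$. $\square$

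**Proof of Theorem 3.1** Necessity follows from Theorem 2.1 by comparing terms of highest degree.

For sufficiency take $d=d(\mu)$. We claim that for all $\sigma$ and $\tau$, the operator $\mathcal H_{\sigma,\tau}$ preserves $\mathcal V_d$, the operator $\mathcal H'_{\sigma,\tilde\tau}$ preserves $\mathcal P_d$, and
$$
\mathcal H_{\sigma,\tau}(UF)=(\mathcal H_{\sigma,\tau}U)\,F+c^{-1}U\,\mathcal H'_{\sigma,\tilde\tau}F\qquad(U\in\mathcal V_d,\ F\in\mathcal P_d). \tag{3.4}
$$
These assertions are linear in $(\sigma,\tau)$. For $\sigma=0$ they follow from the Leibniz rule and Lemma 3.2.

Next take $(\sigma,\tau)=(x^2,0)$, and basis elements $U=S_{\tilde\mu;0}$ and $F=E'_\zeta$. Then $UF=S_{\tilde\mu;\zeta}$ by Theorem 2.1. Every block of $\tilde\mu$ contains $0,\dots,\zeta_i-1$, so (3.2) gives
$$
\epsilon_k(\tilde\mu,\zeta)-\epsilon_k(\tilde\mu,0)=\epsilon_k(\zeta)+pk\sum_i\zeta_i(\zeta_i+1)=c^{-1}\epsilon_{ck}(\zeta)+2pk|\zeta| .
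$$
This is (3.4) in the case $(x^2,0)$.

Both $\mathcal V_d$ and $\mathcal P_d$ are translation invariant. So the assertions hold for $((x+u)^2,0)$ with any constant $u$. The squares $(x+u)^2$ span all quadratics, and the claim follows.

In particular $S^{\sigma,\tau}_{\mu;0}\in\mathcal V_d$ and $(E'_\eta)^{\sigma,\tilde\tau}\in\mathcal P_d$. By (3.4) their product is an eigenfunction of $\mathcal H_{\sigma,\tau}$. By Theorem 2.1 its part of highest degree is $S_{\mu;\eta}$, so it equals $S^{\sigma,\tau}_{\mu;\eta}$. The same argument applies to $P'_\kappa$. $\square$

## 4. Orthogonality for the multi-component weight

### 4.1 The weight function

We return to general $(q,t)$, with primes as in Section 2, and put $M=\min_\gamma N_\gamma$. For $0<q,t<1$ the weight of [7] is
$$
W=W_0\prod_{\gamma=1}^p\prod_{i<j}\Big(1-\frac{tz_i^{(\gamma)}}{z_j^{(\gamma)}}\Big)\Big(1-\frac{qtz_j^{(\gamma)}}{z_i^{(\gamma)}}\Big),\qquad W_0=\prod_{1\le i<j\le n}\frac{(x_i/x_j;q)_\infty(qx_j/x_i;q)_\infty}{(tx_i/x_j;q)_\infty(qtx_j/x_i;q)_\infty}.
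$$
Its Jack limit on the unit torus is $\prod_{i<j}|x_i-x_j|^{2k}\prod_\gamma|\Delta(z^{(\gamma)})|^2$. With CT denoting the constant term in all $n$ variables, set
$$
\langle F\rangle=\frac{\mathrm{CT}[F(w)W]}{\mathrm{CT}[W]},\qquad\langle f|g\rangle=\big\langle f(w^{-1})g(w)\big\rangle .
$$

**Theorem 4.1**

(i) If $\rho\ne\kappa$ and $\rho_1,\kappa_1\le M+1$, then $\langle P'_\rho|P'_\kappa\rangle=0$.

(ii) If $\kappa_1\le M$, then $\langle P'_\kappa|P'_\kappa\rangle$ is the squared norm of $P'_\kappa$ for Macdonald's torus scalar product [14, VI.9] in $m$ variables with parameters $(qt^p,t)$, normalized so that 1 has norm 1.

(iii) For every $m\ge2$ and all block sizes, (i) is false with $M+2$ in place of $M+1$.

All three statements remain true in the Jack limit.

A partition below $\kappa$ in reverse lexicographic order has largest part at most $\kappa_1$. So (i) says that the Gram–Schmidt procedure on the monomial symmetric functions returns $P_\kappa(w;qt^p,t)$ whenever all $N_\gamma\ge\kappa_1-1$. This is Conjecture 4.1 of [7]. By Corollary 2.3 the factorization (2.7) fails at $\kappa_1=M+1$, so a separate argument is required.

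We begin with the one-component functional $\mathcal L(f)=\mathrm{CT}[fW_0]/\mathrm{CT}[W_0]$. Extend the $E_\nu$ to $\nu\in\mathbb Z^n$ by the second formula of (E3). Their orthogonality [10] shows that $\mathcal L(f)$ is the coefficient of $E_0=1$ in $f$. Thus all averages are rational in $q,t$, and we may again treat these as indeterminates and pass to the Jack limit. The denominator $\mathcal L(W/W_0)$ of $\langle F\rangle$ is non-zero, since it is positive in that limit.

By (E2), and by (E1) with $i=1$,
$$
\mathcal L(T_if)=t\,\mathcal L(f),\qquad\mathcal L(\omega f)=\mathcal L(f). \tag{4.1}
$$
The difference $gT_if-fT_ig$ is $tx_i-x_{i+1}$ times a function symmetric in $x_i,x_{i+1}$. So $T_i$ acts on it by $-1$, and (4.1) gives
$$
\mathcal L(g\,T_if)=\mathcal L(f\,T_ig). \tag{4.2}
$$

Now let $g$ be a homogeneous polynomial of degree $\binom L2$ in $L$ consecutive variables, and let $h$ be symmetric in these variables. For degree reasons $\mathcal Ag$ is a multiple of $\Delta_t$. Moving $\mathcal A$ from $\Delta_th$ to $g$ by (4.2), we obtain
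$$
\mathcal L(\Delta_t\,g\,h)=c(g)\,\mathcal L(\Delta_t^2\,h), \tag{4.3}
$$
with $c(g)$ independent of $h$.

Define
$$
G_{L,b}(z_1,\dots,z_L)=\Delta_t(z)^2\,(z_1\cdots z_L)^{-b}.
$$
The factor of $W/W_0$ belonging to a block of size $L$ is a constant multiple of
$$
\Delta_t(z)\,(z_1\cdots z_L)^{1-L}\prod_{i<j}(z_i-qtz_j).
$$
Hence (4.3) gives
$$
\langle F\rangle=\text{const}\cdot\mathcal L\Big(F(w)\prod_\gamma G_{N_\gamma,N_\gamma-1}(z^{(\gamma)})\Big). \tag{4.4}
$$

### 4.2 Vanishing of averages

We shall move one variable through all the blocks and return it by the $q$-shift $\omega$. Combining a $q$-shift with antisymmetry in this way goes back to the constant term proofs of Stembridge and Zeilberger [16, 17]. Here we must also keep track of the first error terms.

**Lemma 4.2** Let $x_1,\dots,x_{L+1}$ stand for any $L+1$ consecutive variables, and let $h$ be a Laurent polynomial in the others. For $-b-2\le r\le2L-b$,
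$$
\mathcal L\big(G_{L,b}(x_1,\dots,x_L)\,x_{L+1}^r\,h\big)=t^{r+b+1-L}\,\mathcal L\big(x_1^r\,G_{L,b}(x_2,\dots,x_{L+1})\,h\big)+\varepsilon .
$$
The error $\varepsilon$ vanishes except at the two endpoints. It is a multiple of $\mathcal L(G_{L+1,b}\,h)$ for $r=2L-b$, and of $\mathcal L(G_{L+1,b+2}\,h)$ for $r=-b-2$. The multiples are independent of $h$.

**Proof** In this proof write $R=T_1\cdots T_L$ and $\bar R=\bar T_1\cdots\bar T_L$, and set
$$
e=x_1\cdots x_{L+1},\quad \Delta^-=\Delta_t(x_2,\dots,x_{L+1}),\quad \Delta^+=\Delta_t(x_1,\dots,x_{L+1}),\quad A_i=\Delta_t(x_1,\dots,x_L)x_{L+1}^i .
$$
The interpolation error $f(u)-(If)(u)$ vanishes for $f=u^i$ with $0\le i\le L$. It equals $\prod_j(u-x_j)$ for $f=u^{L+1}$, and $(-1)^{L+1}(ue)^{-1}\prod_j(u-x_j)$ for $f=u^{-1}$. So Lemma 2.4 gives
$$
\bar RA_i=(tx_1)^i\Delta^-+\begin{cases}0,&0\le i\le L,\\ \text{const}\cdot x_1\Delta^+,&i=L+1,\\ \text{const}\cdot e^{-1}\Delta^+,&i=-1.\end{cases} \tag{4.5}
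$$

By (4.2) we have $\mathcal L(\bar Rf\cdot Rg)=t^L\mathcal L(fg)$, and by (2.1) we have $RA_{j-1}=x_1^{-1}\bar RA_j$. If $i+j=r+b+1$, the left side of the lemma is therefore
$$
\mathcal L(e^{-b}A_iA_{j-1}h)=t^{-L}\,\mathcal L\big(e^{-b}x_1^{-1}\,\bar RA_i\cdot\bar RA_j\cdot h\big).
$$
The terms $(tx_1)^i\Delta^-$ and $(tx_1)^j\Delta^-$ of (4.5) give the stated main term. Away from the endpoints we can choose $0\le i,j\le L$, and there is no error.

For $r=2L-b$ take $(i,j)=(L+1,L)$. The error is a multiple of
$$
\mathcal L(\Delta^+\cdot x_1^L\Delta^-\cdot e^{-b}h).
$$
For $r=-b-2$ take $(i,j)=(-1,0)$. The error is a multiple of
$$
\mathcal L(\Delta^+\cdot x_2\cdots x_{L+1}\Delta^-\cdot e^{-b-2}h).
$$
In both cases the middle factor is a homogeneous polynomial of degree $\binom{L+1}2$, so (4.3) completes the proof. $\square$

Call a functional
$$
\Lambda(F)=\mathcal L\Big(F(w)\prod_{\gamma=1}^pG_{L_\gamma,b_\gamma}(z^{(\gamma)})\Big)
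$$
*admissible* if $b_\gamma+1\ge M$ and $2L_\gamma-b_\gamma-1\ge M$ for all $\gamma$. Here $M$ and $p$ are fixed, while the block sizes $L_\gamma$ and the number of variables $w$ may vary. The functional in (4.4) is admissible. Both replacements $(L,b)\mapsto(L+1,b)$ and $(L,b)\mapsto(L+1,b+2)$ preserve admissibility.

Define $P'_\nu$ for all weakly decreasing $\nu\in\mathbb Z^m$ by $P'_{\nu+1^m}=w_1\cdots w_mP'_\nu$. Suppose all $|\nu_i|\le M+1$. Stability and the inversion formula $P'_\nu(w^{-1})=P'_{(-\nu_m,\dots,-\nu_1)}(w)$ give
$$
[w_1^{M+1}]P'_\nu=\chi(\nu_1=M+1)\,P'_{(\nu_2,\dots,\nu_m)},\qquad[w_1^{-M-1}]P'_\nu=\chi(\nu_m=-M-1)\,P'_{(\nu_1,\dots,\nu_{m-1})}, \tag{4.6}
$$
where the brackets extract a coefficient.

**Lemma 4.3** Let $\Lambda$ be admissible. Suppose $|\nu_i|\le M+1$ for all $i$, and $0<|\nu_i|\le M$ for some $i$. Then $\Lambda(P'_\nu)=0$.

**Proof** Consider a term $w_1^rF_0(w_2,\dots,w_m)$ with $|r|\le M+1$. Move $w_1^r$ through the blocks $p,\dots,1$ by Lemma 4.2. The main term gains the factor $t^{pr+a}$, where $a=\sum_\gamma(b_\gamma+1-L_\gamma)$. Then apply $\omega$, using (4.1). This puts the moving variable in the last position and supplies the factor $q^r$.

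An error occurs only for $r=\pm(M+1)$, and each error is a multiple of an admissible functional of $F_0$. Therefore
$$
\Lambda(P'_\nu)=t^a\Lambda(\omega'P'_\nu)+\Lambda^+\big([w_1^{M+1}]P'_\nu\big)+\Lambda^-\big([w_1^{-M-1}]P'_\nu\big), \tag{4.7}
$$
where $\Lambda^\pm$ are linear combinations of admissible functionals in $m-1$ variables.

We argue by induction on $m$. By (4.6), each of the two coefficients in (4.7) is either zero, or a Macdonald polynomial whose label still has an entry of absolute value between 1 and $M$. For $m=1$ both are zero. So the last two terms of (4.7) vanish.

Next, $\sum_iY'_i$ acts on $P'_\nu$ by $h(\nu)=\sum_i(qt^p)^{\nu_i}t^{1-i}$. We have $T'_iP'_\nu=tP'_\nu$, and $\Lambda\circ T'_i=t\Lambda$ by (4.1). The definition of $Y_i'$ then gives
$$
h(\nu)\,\Lambda(P'_\nu)=h(0)\,\Lambda(\omega'P'_\nu).
$$
With (4.7) this shows $\big(h(0)-t^ah(\nu)\big)\Lambda(P'_\nu)=0$. As $\nu\ne0$, the eigenvalue $h(\nu)$ depends on $q$, so the first factor is non-zero. $\square$

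### 4.3 Proof of Theorem 4.1

Let $F=\sum_\nu f_\nu P'_\nu$ be symmetric, with all exponents in $[-M-1,M+1]$. By triangularity the entries of each $\nu$ lie in the same interval. By homogeneity, $\langle P'_\nu\rangle=0$ unless $\sum_i\nu_i=0$. Lemma 4.3 then leaves only the labels
$$
\vartheta_j=\big((M+1)^j,\,0^{m-2j},\,(-M-1)^j\big),
$$
where the exponents denote repetition. Thus
$$
\langle F\rangle=f_0+\sum_{j\ge1}f_{\vartheta_j}\langle P'_{\vartheta_j}\rangle. \tag{4.8}
$$
Here $f_0$ is the normalized average of $F$ for Macdonald's torus weight with parameters $(qt^p,t)$.

**Proof of (i) and (ii)** Take $F=P'_\rho(w^{-1})P'_\kappa(w)$. If $\rho=\kappa$ and $\kappa_1\le M$, all exponents lie in $[-M,M]$. Then (4.8) reduces to $f_0$, which proves (ii).

For (i) we show by induction on $j$ that $f_{\vartheta_j}=0$ whenever $\rho\ne\kappa$. The case $j=0$ is Macdonald's orthogonality.

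For $j\ge1$, let $F^\circ=[w_1^{M+1}w_m^{-M-1}]F$. By (4.6), $f_{\vartheta_j}$ is the coefficient of $P'_{\vartheta_{j-1}}$ in $F^\circ$. The exponents in the two factors of $F$ lie in $[-M-1,0]$ and $[0,M+1]$, so only extreme exponents contribute to $F^\circ$. Extracting them as in (4.6), we see that $F^\circ=0$ unless
$$
\rho_1=\kappa_1=M+1,\qquad \rho_m=\kappa_m=0 .
$$
In that case $F^\circ=P'_{\rho^\circ}(w^{-1})P'_{\kappa^\circ}(w)$ in $m-2$ variables, where $\rho^\circ$ and $\kappa^\circ$ are obtained by deleting the first and last entries. Since $\rho^\circ\ne\kappa^\circ$, the induction hypothesis applies. So every term of (4.8) vanishes. $\square$

**Proof of (iii)** Take $\kappa=(M+2,1^{m-2},0)$ and $\rho=(M+1,1^{m-1})$. Then $F=P'_\rho(w^{-1})P'_\kappa(w)$ is $P'_{\vartheta_1}$ plus terms lower in dominance order, and $f_0=0$. By (4.8),
$$
\langle P'_\rho|P'_\kappa\rangle=\langle P'_{\vartheta_1}\rangle .
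$$
It suffices to show that this is non-zero in the Jack limit.

Put $r=M+1$ and $f=(w_1/w_2)^r$. Let $\varphi(k)$ be the average of $f$ for the $m$-particle weight $\prod_{i<j}|w_i-w_j|^{2k}$. Applying (4.8) to $\sum_{i\ne j}(w_i/w_j)^r$ gives
$$
\langle P'_{\vartheta_1}\rangle=m(m-1)\Big(\langle f\rangle-\varphi\big(\tfrac{k}{1+pk}\big)\Big). \tag{4.9}
$$

We expand in $k$. Let $\mathbb E$ be the average at $k=0$. Under $\mathbb E$ the $w_i$ are independent and uniform, and the blocks are independent circular unitary ensembles. Write
$$
V=\sum_{i<j}\log|x_i-x_j|^2=V_{ww}+V_{wz}+V_{zz},
$$
so that $\langle f\rangle=\mathbb E[fe^{kV}]/\mathbb E[e^{kV}]$. This is analytic near $k=0$.

We have $\mathbb Ef=\mathbb EV_{ww}=0$. Terms linear in $V_{wz}$ vanish on rotating all the $w_i$ together, and $V_{zz}$ is independent of $w$. Hence
$$
\langle f\rangle=\varphi(k)+\tfrac12k^2\,\mathbb E[fV_{wz}^2]+O(k^3).
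$$
Now use the Fourier series $\log|x-y|^2=-\sum_{s\ne0}|s|^{-1}(x/y)^s$, together with the standard moment formula $\mathbb E\big|\sum_j(z_j^{(\gamma)})^r\big|^2=\min(r,N_\gamma)$. These give
$$
\tfrac12\,\mathbb E[fV_{wz}^2]=\frac1{r^2}\sum_\gamma\min(r,N_\gamma),\qquad\varphi(k)=-\frac kr+O(k^2).
$$
The second formula implies $\varphi\big(k/(1+pk)\big)=\varphi(k)+pk^2/r+O(k^3)$. The bracket in (4.9) is therefore
$$
-\frac{k^2}{(M+1)^2}\,\#\{\gamma:N_\gamma=M\}+O(k^3),
$$
which is non-zero. $\square$

## 5. Conclusion

The factorization (1.2) does not require the antisymmetric blocks to be in their ground states. In the form (2.3), it holds exactly when every block occupies all levels below the highest level used by the remaining particles. The same criterion governs the Macdonald, Jack, Hermite, Laguerre and Jacobi families. For blocks in their ground states, the symmetric Macdonald and Jack factors stay orthogonal for one further level, and no further.

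Some questions remain. We have a closed form for $S_{\mu;0}$ only in the cases of Corollaries 2.3 and 2.6, and we have not treated the Hermite, Laguerre and Jacobi analogues of Theorem 4.1. Also, the constant term identity of [4] is proved under the three conditions listed after (1.3). Corollary 2.6 suggests that it may hold whenever $\ell(\lambda)+\kappa_1\le N_1$, but we have not shown this.
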